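# A short proof of the approximate version of Jackson's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liebenau and Pehova proved that for $c>1/2$, every $cn$-regular bipartite digraph on $2n$ vertices contains $(1-o(1))cn$ edge-disjoint Hamilton cycles. We give a short proof that uses one random partition into a bounded number of parts, a symmetry argument and textbook theorems. We also give a short proof of their companion theorem on almost spanning cycles in bipartite oriented graphs, with better error terms.

## 1. Introduction

Digraphs have no loops and at most one edge in each direction between two vertices. An *oriented graph* is a digraph with no two opposite edges. Paths and cycles in digraphs are directed. A digraph is *$d$-regular* if all its in- and outdegrees equal $d$. If it is also bipartite and $d>0$, then its two classes have the same size.

Jackson [11] conjectured that every regular orientation of a complete bipartite graph decomposes into Hamilton cycles. The main theorem of Liebenau and Pehova is the following relaxation.

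**Theorem 1** ([13, Theorem 1.3]). *Let $c>1/2$ and $\varepsilon>0$, and let $n$ be sufficiently large. Every $cn$-regular bipartite digraph on $2n$ vertices contains at least $(1-\varepsilon)cn$ edge-disjoint Hamilton cycles.*

### Previous proofs

The proof in [13] adapts a method of Ferber, Long and Sudakov [5] and has three stages.

1. It splits the digraph into $\log^3 n$ sparse subgraphs, using $\log n$ random vertex partitions and a random distribution of the edges.
2. It finds path covers in each subgraph, using another random partition, Ng's Hamilton decomposition of the complete bipartite digraph, and a matching lemma from [5].
3. It closes each path cover into a cycle through a reservoir of vertices, using a further random partition.

Granet [8] later proved Jackson's conjecture for large $n$. She also showed that the digraphs in Theorem 1 have a full Hamilton decomposition, which is the strongest known result. Her proof uses the regularity lemma and the robust decomposition lemma of Kühn and Osthus [12]. Its approximate step gives a second route to Theorem 1. That step adapts an argument of Girão, Granet, Kühn, Lo and Osthus [7], which relies on the Hamiltonicity of robust outexpanders.

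### What is new

We give a simpler proof of Theorem 1 at full strength. We partition the vertices once, into a bounded number of equal clusters, and reserve a small proportion of the *pairs of clusters*. Each Hamilton cycle follows a cyclic ordering of the clusters that uses exactly two reserved pairs. Across the other pairs it uses arbitrary perfect matchings, and across the two reserved pairs it is closed up by Ghouila-Houri's theorem.

The key step is to use *all* such orderings equally often. By symmetry, the unreserved pairs are then used evenly and almost completely, while each reserved pair is used so rarely that its degrees stay above one half of the cluster size. This removes the need for random sparsification, path-cover and connecting lemmas, and any decomposition theorem for complete digraphs.

Liebenau and Pehova also proved that for $c>1/4$, every large $cn$-regular bipartite oriented graph on $2n$ vertices contains $(1-\varepsilon)cn$ edge-disjoint cycles of length $2n-O(n/\log^2 n)$ [13, Theorem 1.4]. In Section 4 we give a short proof of the following stronger statement.

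**Theorem 2.** *Let $c>1/4$. Every $cn$-regular bipartite oriented graph on $2n$ vertices contains $cn-O(n^{14/15})$ edge-disjoint cycles, each of length $2n-O(n^{14/15})$.*

Chaining matchings between the parts of a partition is a known idea. See Hartke and Seacrest [9], Csaba, Kühn, Lo, Osthus and Treglown [3], and [5, 13]. We claim no novelty for the three lemmas in Section 2, but we prove them in full.

### Tools

We use Hall's theorem and the following classical results, and nothing else.

* **Hoeffding's inequality** [10]. If $S$ is a fixed subset of an $n$-set and $Z$ is a uniformly random subset of size $z$, then $\mathbb P\big(\big||S\cap Z|-z|S|/n\big|\ge t\big)\le 2e^{-2t^2/z}$ for all $t>0$.
* **König's theorem** (see [4]). The edges of a bipartite graph of maximum degree at most $r$ can be partitioned into $r$ matchings.
* **The factor criterion.** A bipartite graph with classes $X,Y$ of size $m$ has an $r$-regular spanning subgraph if $e(S,T)\ge r(|S|+|T|-m)$ for all $S\subseteq X$ and $T\subseteq Y$. This is the integral max-flow min-cut theorem (see [4]), with capacity $1$ on each edge from $X$ to $Y$, and capacity $r$ from the source to each vertex of $X$ and from each vertex of $Y$ to the sink.
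* **Ghouila-Houri's theorem** [6]. A digraph on $N\ge2$ vertices with all in- and outdegrees at least $N/2$ has a Hamilton cycle.

Throughout, $n$ is large, and implicit constants depend only on $c$ and $\varepsilon$. We write $a\pm b$ for a number in $[a-b,a+b]$.

## 2. Three standard lemmas

**Lemma 3.** *Let $G$ be a $cn$-regular bipartite digraph with classes $A,B$ of size $n$. Then $A$ and $B$ can be partitioned into parts of any prescribed sizes so that the following holds. For each part $Z$ with $|Z|\ge\sqrt n$, every vertex of the opposite class has $c|Z|\pm|Z|^{2/3}$ inneighbours and $c|Z|\pm|Z|^{2/3}$ outneighbours in $Z$.*

*Proof.* Choose the partitions uniformly at random. There are at most $4n^{3/2}$ conditions. By Hoeffding's inequality, each fails with probability at most $2e^{-2n^{1/6}}$. So with positive probability they all hold. ∎

The next lemma is a variant of a flow argument in [3].

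**Lemma 4.** *A bipartite graph with classes of size $m$, minimum degree $\delta>m/2$ and maximum degree $\Delta$ has $r$ edge-disjoint perfect matchings for every positive integer*
$$r\le \delta-\frac{(\Delta-\delta)m}{2\delta-m}.$$

*Proof.* By König's theorem it suffices to check the factor criterion. Let $S,T$ lie in opposite classes, with sizes $s\ge t$, and put $u=s+t-m$. We must show that $e(S,T)\ge ru$, so we may assume $u>0$.

Suppose $t\le\delta$. Each vertex of $T$ has at least $\delta-(m-s)=\delta-t+u$ neighbours in $S$. Since $u\le t$,
$$e(S,T)\ge t(\delta-t+u)=\delta u+(t-u)(\delta-t)\ge ru.$$

Suppose $t>\delta$. Then $u>2\delta-m$, so
$$e(S,T)\ge\delta s-\Delta(m-t)=\delta u-(\Delta-\delta)(m-t)\ge \delta u-(\Delta-\delta)\frac{mu}{2\delta-m}\ge ru.\qquad ∎$$

The last lemma is due to Amar and Manoussakis [2]; see also [1]. The contraction in its proof is also used in [8, 13].

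**Lemma 5.** *A bipartite digraph with classes $X,Y$ of size $N\ge 2$ and all in- and outdegrees at least $N/2+1$ has a Hamilton cycle.*

*Proof.* Every nonempty subset of $X$ has more than $N/2$ outneighbours. Every subset of $X$ of size more than $N/2$ has all of $Y$ as outneighbours. So Hall's theorem gives a perfect matching $x_1y_1,\dots,x_Ny_N$ directed from $X$ to $Y$.

Define a digraph on $\{1,\dots,N\}$ by putting $i\to j$ when $i\ne j$ and $y_ix_j$ is an edge. Its in- and outdegrees are at least $N/2$, so it has a Hamilton cycle by Ghouila-Houri's theorem. Replace each vertex $i$ of this cycle by the edge $x_iy_i$. ∎

## 3. Proof of Theorem 1

Let $G$ be the digraph, with classes $A$ and $B$. We may assume $\varepsilon<1$. Fix an odd integer $q\ge3$ with $1/q<\min\{\varepsilon,\,c-1/2\}$. Put $K=q^2$ and write $n=Km+\rho$ with $0\le\rho<K$.

Apply Lemma 3 to obtain *clusters* $A_1,\dots,A_K\subseteq A$ and $B_1,\dots,B_K\subseteq B$ of size $m$, and leftover sets $A_0\subseteq A$ and $B_0\subseteq B$ of size $\rho$. Every vertex of $G$ has $cm\pm m^{2/3}$ inneighbours and $cm\pm m^{2/3}$ outneighbours in each cluster of the opposite class.

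### Step 1. Templates

Let $R$ be the complete bipartite digraph whose vertices are the clusters, with edges $A_iB_j$ and $B_jA_i$ for all $1\le i,j\le K$. Call these two edges *reserved* if $i\equiv j\pmod q$, and *ordinary* otherwise. In each of the two directions, $R$ has $Kq$ reserved edges and $K(K-q)$ ordinary edges.

A *template* is a Hamilton cycle of $R$ with exactly one reserved edge in each direction. Templates exist: since $K$ is odd, one is
$$A_1B_2A_3\cdots B_{K-1}A_K\;B_KA_{K-1}\cdots B_3A_2B_1\;A_1 .$$
Let $T_1,\dots,T_k$ be a shortest list in which all templates appear equally often and $k\ge(1-\varepsilon)cn$. The number of templates is bounded, so
$$\lambda:=k/K=(1-\varepsilon)cm+O(1).$$

Sort the clusters into $q$ groups according to their index modulo $q$. Consider the permutations of the clusters that preserve each side of $R$ and map groups to groups. They map templates to templates. In each direction, they are transitive on the reserved edges and on the ordinary edges. Each template has one reserved edge and $K-1$ ordinary edges in each direction. Double counting therefore gives:

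**(a)** Each ordinary edge lies in exactly $\dfrac{k(K-1)}{K(K-q)}=(1+1/q)\lambda$ of the $T_i$.

**(b)** Each reserved edge lies in exactly $\dfrac{k}{Kq}=\lambda/q$ of the $T_i$.

Each cluster is the tail of $q$ reserved edges and the head of $q$ reserved edges, so (b) implies:

**(c)** Each cluster is the tail of a reserved edge in exactly $\lambda$ of the $T_i$, and the head of a reserved edge in exactly $\lambda$ of the $T_i$.

We will turn each $T_i$ into a Hamilton cycle $C_i$ of $G$.

### Step 2. Matchings along the ordinary edges

Let $UV$ be an ordinary edge of $R$. Since $c>1/2$, Lemma 4 gives $cm-O(m^{2/3})$ edge-disjoint perfect matchings directed from $U$ to $V$ in $G$. By (a), the number of $T_i$ containing $UV$ is at most $(1-\varepsilon^2)cm+O(1)$. So we can give each such $T_i$ a matching of its own. Do this for every ordinary edge, and let $F_i$ be the union of the matchings given to $T_i$. Then $F_1,\dots,F_k$ are edge-disjoint.

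For $i=1,\dots,k$ in turn, we extend $F_i$ to $C_i$ by Steps 3 and 4 below. Every added edge will either meet $A_0\cup B_0$ or join two clusters that form a reserved edge, so it lies in no $F_j$. Thus we only need the added edges to be *unused*, meaning that they are not in $C_1,\dots,C_{i-1}$.

Deleting the two reserved edges splits $T_i$ into two paths. One runs from a cluster $X\subseteq A$ to a cluster $X'\subseteq A$. The other runs from a cluster $Y\subseteq B$ to a cluster $Y'\subseteq B$. The reserved edges are $X'Y$ and $Y'X$.

Hence $F_i$ consists of $m$ paths from $X$ to $X'$, called *$A$-paths*, and $m$ paths from $Y$ to $Y'$, called *$B$-paths*. These paths partition $V(G)\setminus(A_0\cup B_0)$. If $X=X'$ or $Y=Y'$, the corresponding paths are single vertices.

### Step 3. The leftover vertices

Take the vertices $v\in B_0$ one at a time. Choose two distinct $A$-paths $P,Q$ with unused edges from the last vertex of $P$ to $v$ and from $v$ to the first vertex of $Q$. Replace $P$ and $Q$ by the single $A$-path $PvQ$. In the same way, use each vertex of $A_0$ to join two $B$-paths.

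We check that the choice is possible for $v\in B_0$; the case $v\in A_0$ is symmetric. An earlier cycle $C_j$ enters $v$ from $X'$ only if $X'$ is the tail of a reserved edge of $T_j$. So by (c), the number of unused edges from $X'$ to $v$ is at least
$$cm-m^{2/3}-\lambda=\varepsilon cm-o(m)>K.$$
Likewise, there are more than $K$ unused edges from $v$ to $X$. Fewer than $\rho$ vertices of $X'$ have ceased to be last vertices of $A$-paths, and fewer than $\rho$ vertices of $X$ have ceased to be first vertices. Since $\rho<K$, we can choose $P$ and then $Q\neq P$.

We now have $m-\rho$ paths of each type, and together they partition $V(G)$.

### Step 4. Closing the cycle along the reserved edges

Form a bipartite digraph $D$ whose classes are the set of $A$-paths and the set of $B$-paths. For paths $P,Q$ of different types, put $P\to Q$ if there is an unused edge from the last vertex of $P$ to the first vertex of $Q$.

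Such edges of $G$ go from $X'$ to $Y$ or from $Y'$ to $X$. An earlier cycle $C_j$ uses edges from $X'$ to $Y$ only if $T_j$ contains $X'Y$, and then it uses at most one of them at each vertex. The same holds for $Y'X$. So by (b), all in- and outdegrees of $D$ are at least
$$cm-m^{2/3}-\lambda/q-\rho\ \ge\ (c-1/q)m-o(m)\ \ge\ m/2+1 .$$
By Lemma 5, $D$ has a Hamilton cycle. It joins the paths into a Hamilton cycle $C_i$ of $G$ using unused edges.

We obtain $k\ge(1-\varepsilon)cn$ edge-disjoint Hamilton cycles, as required. ∎

## 4. Proof of Theorem 2

As in [13], we build long paths from matchings and link them through a small set of vertices. Since the cycles need not be spanning, a single such set can serve all of them. We use the following quantitative form of a connectivity observation in [13].

**Lemma 6.** *Let $\gamma>0$, and let $D$ be a bipartite oriented graph on at most $2w$ vertices with all in- and outdegrees at least $(1/4+\gamma)w$. For any vertices $x,y$, there is a path from $x$ to $y$ with at most $2\lceil1/\gamma\rceil+1$ vertices.*

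*Proof.* A nonempty set $S$ of at most $w$ vertices spans at most $|S|^2/4\le |S|w/4$ edges. So some vertex of $S$ has at least $\gamma w$ outneighbours outside $S$. It follows that more than $w$ vertices can be reached from $x$ in at most $\lceil1/\gamma\rceil$ steps. Likewise, more than $w$ vertices can reach $y$ in at most $\lceil1/\gamma\rceil$ steps. These two sets meet. ∎

Let $G$ be as in Theorem 2, with classes $A$ and $B$. Note that $c\le1/2$. Choose an odd integer $K=n^{1/5}+O(1)$, and write $n=Km+w$ with $n^{14/15}\le w<n^{14/15}+K$. Then $m=(1+o(1))n^{4/5}$.

Apply Lemma 3 to split $A$ and $B$ into clusters $A_j$ and $B_j$ $(j\in\mathbb Z_K)$ of size $m$, and one further part of size $w$ in each class. Let $W$ be the union of these last two parts.

### Step 1. Long paths

Put $r=\lfloor cm+m^{2/3}\rfloor$, so that $cm\le r\le m$. Let $U,V$ be clusters in opposite classes. By König's theorem, the edges from $U$ to $V$ split into $r$ matchings.

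Choose this splitting to minimise the sum of the squares of the sizes. Then the sizes differ by at most one, since otherwise we could exchange edges along an alternating path between a larger and a smaller matching. There are at least $m(cm-m^{2/3})$ edges from $U$ to $V$, so each matching has size $m-O(m^{2/3})$.

For $s\in\mathbb Z_K$, the edges $A_jB_{j+s}$ and $B_{j+s}A_{j+1}$ $(j\in\mathbb Z_K)$ form a cycle through all the clusters. These $K$ cycles are edge-disjoint. Delete $A_sB_{2s}$ from the $s$th cycle to obtain a path $Q_s$ from $B_{2s}$ to $A_s$.

For each $s\in\mathbb Z_K$ and $1\le\ell\le r$, take the $\ell$th matching along every edge of $Q_s$. Follow these matchings from each of the $m$ vertices of $B_{2s}$. The resulting paths are vertex-disjoint, so only $O(m^{2/3})$ of them stop at any given cluster before $A_s$. Let $\mathcal P_{s,\ell}$ be the family of those that reach $A_s$. It covers
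$$2K\big(m-O(Km^{2/3})\big)=2n-O(n^{14/15})$$
vertices.

We have obtained $Kr\ge cn-O(n^{14/15})$ edge-disjoint families, each consisting of at most $m$ vertex-disjoint paths outside $W$. Since $K$ is odd, the $Q_s$ have distinct first clusters and distinct last clusters. So each vertex is an end of at most $r\le m$ paths in total.

### Step 2. Linking

Put $\gamma=(c-1/4)/2$ and $L=2\lceil1/\gamma\rceil+1$. Order each family cyclically. We join the last vertex $x$ of each path to the first vertex $y$ of the next by a *link*: a path with between $1$ and $L$ internal vertices, all in $W$. We require all links to be edge-disjoint, and links of the same family to be vertex-disjoint. At most $Krm\le nm$ links are needed, and we choose them greedily.

Suppose we are to link $x$ to $y$. Obtain $D$ from $G[W]$ by deleting:

* the at most $Lm$ vertices on earlier links of the current family;
* the vertices that lie on at least $n^{9/10}$ earlier links, of which there are at most $Lnm/n^{9/10}=O(n^{9/10})$;
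* all edges of earlier links.

We have deleted $o(w)$ vertices, and each remaining vertex lies on fewer than $n^{9/10}=o(w)$ earlier links. So all in- and outdegrees of $D$ are at least $cw-o(w)\ge(1/4+\gamma)w$.

Each of $x$ and $y$ lies on at most $m=o(w)$ earlier links. Hence $x$ has an outneighbour $x'$ in $D$, and $y$ has an inneighbour $y'$ in $D$, such that $xx'$ and $y'y$ lie on no earlier link. Lemma 6 gives a path from $x'$ to $y'$ in $D$ with at most $L$ vertices, which completes the link.

Each family together with its links is a cycle of length $2n-O(n^{14/15})$, and these cycles are edge-disjoint. ∎

## References

[1] J. Adamus and L. Adamus, A degree condition for cycles of maximum length in bipartite digraphs, *Discrete Math.* 312 (2012), 1117–1122.

[2] D. Amar and Y. Manoussakis, Cycles and paths of many lengths in bipartite digraphs, *J. Combin. Theory Ser. B* 50 (1990), 254–264.

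[3] B. Csaba, D. Kühn, A. Lo, D. Osthus and A. Treglown, Proof of the 1-factorization and Hamilton decomposition conjectures III: approximate decompositions, arXiv:1401.4178.

[4] R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.

[5] A. Ferber, E. Long and B. Sudakov, Counting Hamilton decompositions of oriented graphs, *Int. Math. Res. Not.* (2018), 6908–6933.

[6] A. Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, *C. R. Acad. Sci. Paris* 251 (1960), 495–497.

[7] A. Girão, B. Granet, D. Kühn, A. Lo and D. Osthus, Path decompositions of tournaments, *Proc. London Math. Soc.* 126 (2023), 429–517; arXiv:2010.14158.

[8] B. Granet, Hamilton decompositions of regular bipartite tournaments, arXiv:2209.02988.

[9] S. G. Hartke and T. Seacrest, Random partitions and edge-disjoint Hamiltonian cycles, *J. Combin. Theory Ser. B* 103 (2013), 742–766.

[10] W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.

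[11] B. Jackson, Long paths and cycles in oriented graphs, *J. Graph Theory* 5 (1981), 145–157.

[12] D. Kühn and D. Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, *Adv. Math.* 237 (2013), 62–146.

[13] A. Liebenau and Y. Pehova, An approximate version of Jackson's conjecture, *Combin. Probab. Comput.* 29 (2020), 886–899; arXiv:1907.08479.
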